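\documentclass[11pt]{article}

\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title{Reconstruction by Gluing and the Fubini Theorem\\ for Modelled Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Liu, Pr\"omel and Teichmann showed that reconstruction commutes with It\^o integration on Besov spaces of modelled distributions. We give a short proof of this theorem, including the construction of the reconstruction operator on which it rests. The local expansions are glued with a partition of unity at scale $2^{-n}$. For positive regularity the glued distributions converge. For negative regularity they converge once a mollification of each increment is subtracted. The Fubini theorem then follows from the scalar It\^o isometry, for all $1\le p,q\le\infty$ and without a UMD assumption.
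\end{abstract}

\section{Introduction}

In Hairer's theory of regularity structures~\cite{H}, a modelled distribution $f$ prescribes at each point $x$ a local expansion $F_x=\Pi_xf(x)$. The reconstruction operator $\cR$ assembles these expansions into one distribution. The main theorem of Liu, Pr\"omel and Teichmann \cite[Theorem~3.3]{LPT} states that
\begin{equation*}
  \big\langle \cR(H\bullet W),\psi\big\rangle=\langle \cR H,\psi\rangle\bullet W
\end{equation*}
for a Brownian motion $W$, a test function $\psi$ and a stochastically integrable process $H$ with values in the Besov space $\cD^\gamma_{p,q}$ of modelled distributions.

Almost all the work behind this identity is analytic: one has to construct $\cR$ and show that it is bounded. In \cite{LPT} this is supplied by two separate wavelet arguments, that of Hairer and Labb\'e \cite[Theorem~3.1]{HL} for $\gamma>0$ and \cite[Theorem~2.11]{LPT} for $\gamma<0$. The probabilistic part then uses the UMD property of $\cD^\gamma_{p,q}$, the It\^o isomorphism and the ideal property of radonifying operators from~\cite{NVW}. The proof below uses none of these results.

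Several proofs of the reconstruction theorem without wavelets are now available. There is the semigroup method of Otto and Weber~\cite{OW}, which Hoshino~\cite{Ho} developed in a Besov setting. There is also the mollifier method of Friz and Hairer~\cite{FH} and of Caravenna and Zambotti~\cite{CZ}, extended to Besov spaces by Broux and Lee~\cite{BL} and by Zorin-Kranich~\cite{ZK}. The last of these is the shortest argument known to us that treats both signs of $\gamma$ in the full Besov scale. All these proofs evaluate $F_y$ on a kernel centred at $y$, and they pass between scales through an identity for the kernels: the semigroup law, or a factorization of the kernels or their differences as convolutions. In \cite{CZ,BL,ZK} each increment is then split into two parts, one of which requires vanishing moments and a comparison of $F_x$ with $F_y$ at scales far below $\|x-y\|$, even if $\gamma>0$. In the semigroup method, a further step leads from the heat kernel to arbitrary test functions.

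We instead \emph{multiply} $F_y$ by a bump function $\rho_y^{2^{-n}}$ of integral one and width $2^{-n}$:
\begin{equation*}
  R_n:=\int \rho^{2^{-n}}_y F_y\dd y,\qquad D_n:=R_{n+1}-R_n .
\end{equation*}
This operation reproduces every constant family of distributions exactly, so no identity between kernels is needed. At scale $2^{-n}$, both $R_n$ and $R_{n+1}$ are within $2^{-n\gamma}$ of $F_x$ near $x$. Hence $D_n$ has size $2^{-n\gamma}$ at that scale, and therefore at every larger one. For $\gamma>0$ it only remains to sum a geometric series. For $\gamma<0$ we first subtract from $D_n$ its mollification at scale $2^{-n}$, which costs one application of Taylor's formula. The construction is linear in $F$, so the same estimate gives stability with respect to the model. In particular we recover all of \cite[Theorem~2.11]{LPT}.

The closest precedent is the work of Singh and Teichmann~\cite{ST}, and the use of rescaled partitions of unity for reconstruction should be credited to them. They use such partitions to estimate the reconstruction of smooth models when $\gamma>0$. They reach general models through a mollification theory for models and a density theorem for modelled distributions, and they leave $\gamma<0$ aside. Our contribution is to define $\cR$ directly by gluing, which removes both approximation steps, and to carry this construction over to negative regularity. Dyadic telescoping goes back to the sewing lemma, see~\cite{G}. Discarding a divergent part of each increment when $\gamma<0$ is an idea found in other forms in \cite{H,CZ}, and we follow \cite{ZK} in deriving convergence and the error bound from the same estimates. The short probabilistic step is standard, cf.\ \cite[Theorem~3.6]{NVW}, and is proved in full.

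\medskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:reconstruction} recalls the setting and proves the reconstruction theorem. Section~\ref{sec:integration} recalls the stochastic integral and proves the Fubini theorem.

\medskip
\noindent{\bf Notation:} Fix a scaling $\s=(\s_1,\dots,\s_d)$ of positive integers, and put $|\s|:=\sum_i\s_i$ and $\|x\|_\s:=\max_i|x_i|^{1/\s_i}$. Open balls of the metric $\|x-y\|_\s$ are written $B(x,\lambda)$. We set
\[
  S_\lambda u:=(\lambda^{\s_1}u_1,\dots,\lambda^{\s_d}u_d),\qquad
  \eta^\lambda_x(y):=\lambda^{-|\s|}\eta\big(S_\lambda^{-1}(y-x)\big),
\]
as well as $L^q_\lambda:=L^q((0,1),\lambda^{-1}\mathrm{d}\lambda)$ and $\nu(\mathrm{d}h):=\|h\|_\s^{-|\s|}\dd h$.

For real $r>0$ let $m$ be the largest integer strictly below $r$. The space $\cC^r$ consists of the functions with bounded derivatives up to order $m$ whose derivatives of order $m$ are $(r-m)$-H\"older continuous. Its elements supported in a compact set $K$ form the Banach space $\cC^r_K$, and $\cC^r_0:=\bigcup_K\cC^r_K$. We write $\cB^r$ for the set of $\eta\in\cC^r_0$ with support in $B(0,1)$ and $\|\eta\|_{\cC^r}\le1$. Since models are tested against $\cB^r$, a \emph{distribution} will mean a linear functional on $\cC^r_0$ that is bounded on each $\cC^r_K$. Vector-valued functions are assumed strongly measurable. Constants in $\lesssim$ may depend on the scaling, the index set and the exponents, but not on the model or the modelled distribution.

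\section{Reconstruction of Besov modelled distributions}\label{sec:reconstruction}

Let $(A,T,G)$ be a regularity structure. Thus $A\subset\R$ is locally finite, bounded below and contains $0$, the space $T=\bigoplus_{\beta\in A}T_\beta$ is a direct sum of Banach spaces, and $G$ is a group of linear maps on $T$ with $(\Gamma-1)T_\beta\subset\bigoplus_{\zeta<\beta}T_\zeta$ for $\Gamma\in G$. The norm of the $T_\beta$-component of $\tau$ is denoted by $|\tau|_\beta$. Throughout the paper we fix
\[
  \alpha:=\min A\le0,\qquad \gamma>\alpha,\qquad r>|\alpha|,\qquad p,q\in[1,\infty].
\]
Sums over $\beta$ run over the finite set $A_\gamma:=A\cap(-\infty,\gamma)$, and $T^-_\gamma:=\bigoplus_{\beta\in A_\gamma}T_\beta$. The next two definitions are those of \cite{HL,LPT}, up to equivalent norms.

\begin{definition}
  A \emph{model} consists of continuous linear maps $\Pi_x$ from $T$ to the distributions and of elements $\Gamma_{x,y}\in G$, with $\Pi_y=\Pi_x\Gamma_{x,y}$ and $\Gamma_{x,y}\Gamma_{y,z}=\Gamma_{x,z}$, such that
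  \begin{equation}\label{eq:model}
    |\langle\Pi_x\tau,\eta^\lambda_x\rangle|\le\|\Pi\|\,\lambda^\beta|\tau|_\beta,\qquad
    |\Gamma_{x,y}\tau|_\zeta\le\|\Gamma\|\,\|x-y\|_\s^{\beta-\zeta}|\tau|_\beta
  \end{equation}
  for all $x,y\in\R^d$, $\lambda\in(0,1]$, $\eta\in\cB^r$, $\zeta\le\beta$ in $A_\gamma$ and $\tau\in T_\beta$. Here $\|\Pi\|$ and $\|\Gamma\|$ are the best constants. For two models, $\|\Pi-\overline\Pi\|$ and $\|\Gamma-\overline\Gamma\|$ are the best constants for the differences.
\end{definition}

For $f\colon\R^d\to T^-_\gamma$ and $h\ne0$ put $\Delta_hf(x):=f(x+h)-\Gamma_{x+h,x}f(x)$ and
\[
  \|f\|_p:=\sum_\beta\big\||f|_\beta\big\|_{L^p},\qquad
  \|f\|_{p,h}:=\sum_\beta\|h\|_\s^{\beta-\gamma}\big\||f|_\beta\big\|_{L^p}.
\]

\begin{definition}
  The space $\cD^\gamma_{p,q}$ of \emph{modelled distributions} is defined by the norm
  \[
    \tn{f}:=\|f\|_p+\big\|\,\|\Delta_hf\|_{p,h}\big\|_{L^q(B(0,1),\nu)}.
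  \]
  If $g$ belongs to the corresponding space $\overline\cD{}^\gamma_{p,q}$ of a second model, we set
  \[
    \tn{f;g}:=\|f-g\|_p+\big\|\,\|\Delta_hf-\overline\Delta_hg\|_{p,h}\big\|_{L^q(B(0,1),\nu)}.
  \]
\end{definition}

The space $\cD^\gamma_{p,q}$ is complete. Indeed, a Cauchy sequence converges in $L^p$, each $\Delta_h$ is bounded on $L^p$, and Fatou's lemma in $h$ gives convergence in $\cD^\gamma_{p,q}$.

Borrowing the term from \cite{CZ}, we call a family $F=(F_x)_{x\in\R^d}$ of distributions a \emph{germ} if $x\mapsto F_x$ is locally Bochner integrable in the dual of each $\cC^r_K$. A single distribution is regarded as a constant germ. Every $f\in\cD^\gamma_{p,q}$ defines a germ
\[
  (\Pi f)_x:=\Pi_xf(x)=\Pi_0\Gamma_{0,x}f(x),
\]
because $x\mapsto\Gamma_{0,x}$ is norm continuous on $T^-_\gamma$ by \eqref{eq:model}. We measure a germ at scale $\lambda>0$ by\footnote{These quantities are measurable. As balls are open, $|\xi|_{x,\lambda}$ is lower semicontinuous in $x$. For $x$ in a bounded set it is also a continuous seminorm in $\xi\in(\cC^r_K)^*$ when $K$ is large, so one can approximate germs by simple functions. The same applies to $(x,y)\mapsto|F_y-F_x|_{y,\lambda}$.}
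\[
  N_\lambda(F):=\big\|\,|F_x|_{x,\lambda}\big\|_{L^p(\mathrm{d}x)},\qquad\text{where}\quad
  |\xi|_{x,\lambda}:=\sup_{\eta\in\cB^r}|\langle\xi,\eta^\lambda_x\rangle| .
\]
For $-r<a<0$, the norm of a distribution $\xi$ in the Besov space $\cB^a_{p,q}$ is $\|\lambda^{-a}N_\lambda(\xi)\|_{L^q_\lambda}$. For smaller $a$ one increases $r$, which up to a constant only shrinks $\cB^r$. Note that \eqref{eq:model} gives
\begin{equation}\label{eq:size}
  N_\lambda(\Pi f)\le\lambda^\alpha\|\Pi\|\,\|f\|_p,\qquad\lambda\in(0,1].
\end{equation}

\subsection{Reconstruction theorem for positive and negative regularity}

Set $\theta:=\gamma$ if $\gamma\neq0$. The reconstruction theorems of \cite{HL,LPT} exclude $\gamma=0$. We include this value with an arbitrarily small loss, by letting $\theta$ be any number in $(\alpha,0)$ in that case.

\begin{theorem}\label{thm:reconstruction}
  For every model there is a linear map $\cR$ from $\cD^\gamma_{p,q}$ to the distributions such that
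  \begin{align}
    \big\|\lambda^{-\theta}N_\lambda(\cR f-\Pi f)\big\|_{L^q_\lambda}&\lesssim\|\Pi\|(1+\|\Gamma\|)\tn{f},\label{eq:bound}\\
    \sup_{0<\lambda\le1}\lambda^{-\alpha}N_\lambda(\cR f)&\lesssim\|\Pi\|(1+\|\Gamma\|)\tn{f}.\label{eq:regularity}
  \end{align}
  In particular, $\cR$ is continuous into $\cB^{\bar\alpha}_{p,q}$ for every $\bar\alpha<\alpha$, and into $\cB^\alpha_{p,\infty}$ if $\alpha<0$. For $\gamma>0$ it is uniquely determined by \eqref{eq:bound}. The maps $\cR$ and $\overline\cR$ associated with two models satisfy
  \begin{equation}\label{eq:two models}
  \begin{split}
    \big\|\lambda^{-\theta}N_\lambda(\cR f-\overline\cR g-\Pi f+\overline\Pi g)\big\|_{L^q_\lambda}
    &\lesssim\|\Pi\|(1+\|\Gamma\|)\tn{f;g}\\
    &\quad+\big(\|\Pi\|\|\Gamma-\overline\Gamma\|+\|\Pi-\overline\Pi\|(1+\|\overline\Gamma\|)\big)\tn{g}
  \end{split}
  \end{equation}
  for all $f\in\cD^\gamma_{p,q}$ and $g\in\overline\cD{}^\gamma_{p,q}$.
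\end{theorem}

We prepare the proof by introducing the gluing operation. Fix a smooth function $\rho$ with compact support in $B(0,1)$ and $\int\rho=1$. For a germ $F$ and $\mu>0$, define the distribution $\cG_\mu F$ by
\[
  \langle\cG_\mu F,\psi\rangle:=\int_{\R^d}\langle F_y,\rho^\mu_y\psi\rangle\dd y,\qquad\psi\in\cC^r_0.
\]
For $\psi\in\cC^r_K$, the map $y\mapsto\rho^\mu_y\psi\in\cC^r_K$ is continuous, has compact support and has integral $\psi$. Hence $\cG_\mu\xi=\xi$ for every distribution $\xi$. Moreover, $\rho^\mu_y\psi=\big(\rho\,\psi(y+S_\mu\,\cdot)\big)^\mu_y$, so the definition of $|\cdot|_{y,\mu}$ gives
\begin{equation}\label{eq:basic}
  |\langle\cG_\mu F,\psi\rangle|\le\int_{\R^d}|F_y|_{y,\mu}\,\big\|\rho\,\psi(y+S_\mu\,\cdot)\big\|_{\cC^r}\dd y .
\end{equation}
Take $\psi=\eta^\lambda_x$ with $\eta\in\cB^r$ and $\mu\le\lambda$. Then $\psi(y+S_\mu\,\cdot)$ is a translate of $\lambda^{-|\s|}\eta\circ S_{\mu/\lambda}$. The $\cC^r$-norm in \eqref{eq:basic} is therefore $\lesssim\lambda^{-|\s|}$, and it vanishes unless $y\in B(x,2\lambda)$. Thus
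\begin{equation}\label{eq:gluing}
  |\cG_\mu F|_{x,\lambda}\lesssim\lambda^{-|\s|}\int_{B(0,2\lambda)}|F_{x+h}|_{x+h,\mu}\dd h,\qquad\mu\le\lambda .
\end{equation}
For a constant germ $\xi$, Minkowski's inequality in \eqref{eq:gluing} and H\"older's inequality in \eqref{eq:basic} yield
\begin{align}
  N_\lambda(\xi)&\lesssim N_\mu(\xi)&&\text{for }\mu\le\lambda,\label{eq:monotone}\\
  |\langle\xi,\psi\rangle|&\lesssim_K\|\psi\|_{\cC^r}N_1(\xi)&&\text{for }\psi\in\cC^r_K.\label{eq:pairing}
\end{align}

This is all we need when $\theta>0$. When $\theta<0$ we also require $\int\rho\,Q=Q(0)$, and hence $\rho*Q=Q$, for all polynomials $Q$ of degree at most $m$. To obtain such a $\rho$, multiply a bump function $\chi\ge0$ by the polynomial of degree at most $m$ that represents $Q\mapsto Q(0)$ in the inner product $\int Q_1Q_2\chi$. Define the mollification $P_\mu\xi$ by
\[
  \langle P_\mu\xi,\psi\rangle:=\langle\xi,\rho^\mu_0*\psi\rangle=\int_{\R^d}\langle\xi,\rho^\mu_y\rangle\,\psi(y)\dd y .
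\]
The second part of the next lemma is a form of the usual vanishing moment estimate, cf.\ \cite[Lemma~9.2]{CZ}.

\begin{lemma}\label{lem:mollification}
  Every distribution $\xi$ satisfies $N_\lambda(P_\mu\xi)\lesssim N_\mu(\xi)$ for all $\lambda,\mu>0$, and
  \[
    N_\lambda(\xi-P_\mu\xi)\lesssim(\mu/\lambda)^rN_\mu(\xi)\qquad\text{for }\mu\le\lambda .
  \]
\end{lemma}

\begin{proof}
  By definition $|P_\mu\xi|_{x,\lambda}\lesssim\lambda^{-|\s|}\int_{B(0,\lambda)}|\xi|_{x+h,\mu}\dd h$. Taking $L^p$-norms proves the first claim.

  For the second, let $\eta\in\cB^r$ and apply \eqref{eq:basic} to $F=\xi$ and $\psi=\eta^\lambda_x-\rho^\mu_0*\eta^\lambda_x$. Only $y\in B(x,3\lambda)$ contribute. Put $\varphi:=\eta^\lambda_x(y+S_\mu\,\cdot)$ and let $Q$ be its Taylor polynomial of degree $m$ at $0$. Then
  \[
    \psi(y+S_\mu\,\cdot)=\varphi-\rho*\varphi=(\varphi-Q)-\rho*(\varphi-Q).
  \]
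  Since $S_{\mu/\lambda}$ has Euclidean operator norm at most $\mu/\lambda$, the $(r-m)$-H\"older seminorm of $D^m\varphi$ is $\lesssim\lambda^{-|\s|}(\mu/\lambda)^r$. Taylor's formula on the box $B(0,2)$ now gives
  \[
    \big\|\rho\,\psi(y+S_\mu\,\cdot)\big\|_{\cC^r}\lesssim\|\varphi-Q\|_{\cC^r(B(0,2))}\lesssim\lambda^{-|\s|}(\mu/\lambda)^r .
  \]
  So $|\xi-P_\mu\xi|_{x,\lambda}\lesssim(\mu/\lambda)^r\lambda^{-|\s|}\int_{B(0,3\lambda)}|\xi|_{x+h,\mu}\dd h$, and we take $L^p$-norms again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
  \textit{Step 1:} We reconstruct any germ $F$ that satisfies
  \begin{equation}\label{eq:coherence}
    \big\|\,|F_{x+h}-F_x|_{x+h,\mu}\big\|_{L^p(\mathrm{d}x)}\lesssim\mu^\gamma w(h)
    \qquad\text{for }0<\|h\|_\s<4\mu\le4,
  \end{equation}
  where $w\ge0$ and $M:=\|w\|_{L^q(B(0,4),\nu)}<\infty$. For $n\ge0$ let $w_n:=2^{n|\s|}\int_{B(0,2^{2-n})}w(h)\dd h$. Then $w_{n+1}\lesssim w_n$ and $\|(w_n)\|_{\ell^q}\lesssim M$. The latter is clear for $q=\infty$. For $q<\infty$, Jensen's inequality gives
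  \[
    \sum_{n\ge0}w_n^q\lesssim\int_{B(0,4)}w(h)^q\sum_{n\ge0:\;2^n\|h\|_\s<4}2^{n|\s|}\dd h\lesssim M^q .
  \]

  Put $R_n:=\cG_{2^{-n}}F$ and $D_n:=R_{n+1}-R_n$. For each fixed $x$ we have $R_n-F_x=\cG_{2^{-n}}(F-F_x)$. Hence \eqref{eq:gluing}, Minkowski's inequality, \eqref{eq:coherence} and $\theta\le\gamma$ show that
  \begin{equation}\label{eq:one scale}
    N_\lambda(R_n-F)\lesssim2^{-n\theta}w_n\qquad\text{for }2^{-n}\le\lambda\le2^{1-n}.
  \end{equation}
  At $\lambda=2^{-n}$ this applies to both $R_n$ and $R_{n+1}$, so
  \begin{equation}\label{eq:increment}
    N_{2^{-n}}(D_n)\lesssim2^{-n\theta}w_n .
  \end{equation}
  We define
  \begin{equation}\label{eq:definition}
    \mathsf{R}F:=R_0+\sum_{n\ge0}(D_n-C_n),\qquad
    C_n:=\begin{cases}0&\text{if }\theta>0,\\ P_{2^{-n}}D_n&\text{if }\theta<0.\end{cases}
  \end{equation}
  Let $\varepsilon:=\min\{|\theta|,r+\theta\}$, which is positive because $\theta\neq0$ and $\theta>\alpha>-r$. Let $k\ge0$ and $2^{-k}\le\lambda\le2^{1-k}$. Combining \eqref{eq:increment} with \eqref{eq:monotone} if $\theta>0$, and with Lemma~\ref{lem:mollification} if $\theta<0$, we get
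  \begin{align*}
    2^{k\theta}N_\lambda(D_n-C_n)&\lesssim2^{-\varepsilon(n-k)}w_n&&\text{for }n\ge k,\\
    2^{k\theta}N_\lambda(C_n)&\lesssim2^{-\varepsilon(k-n)}w_n&&\text{for }n<k .
  \end{align*}
  By \eqref{eq:pairing} and the first line with $k=0$ and $\lambda=1$, the series \eqref{eq:definition} converges in the dual of each $\cC^r_K$. Its sum is linear in $F$ and does not depend on $w$. Inserting \eqref{eq:one scale} and the last two estimates into
  \[
    \mathsf{R}F-F=(R_k-F)+\sum_{n\ge k}(D_n-C_n)-\sum_{n<k}C_n
  \]
  gives $\lambda^{-\theta}N_\lambda(\mathsf{R}F-F)\lesssim\sum_{n\ge0}2^{-\varepsilon|n-k|}w_n$. By Young's inequality, the right-hand side has norm $\lesssim M$ in $\ell^q$ as a sequence in $k$, and hence also in $\ell^\infty$. Therefore
  \begin{equation}\label{eq:germ bound}
    \big\|\lambda^{-\theta}N_\lambda(\mathsf{R}F-F)\big\|_{L^q_\lambda}+\sup_{0<\lambda\le1}\lambda^{-\theta}N_\lambda(\mathsf{R}F-F)\lesssim M .
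  \end{equation}

  \textit{Step 2:} Let $F=\Pi f$, so that $F_{x+h}-F_x=\Pi_{x+h}\Delta_hf(x)$. For $\beta<\gamma$ and $0<\|h\|_\s<4\mu$ we have $\mu^\beta\lesssim\mu^\gamma\|h\|_\s^{\beta-\gamma}$. Thus \eqref{eq:model} gives \eqref{eq:coherence} with
  \[
    w(h)=\|\Pi\|\,\|\Delta_hf\|_{p,h}.
  \]
  For $1\le\|h\|_\s<4$ the triangle inequality gives $\|\Delta_hf\|_{p,h}\lesssim(1+\|\Gamma\|)\|f\|_p$. Consequently $M\lesssim\|\Pi\|(1+\|\Gamma\|)\tn{f}$. Set $\cR f:=\mathsf{R}(\Pi f)$. Then \eqref{eq:germ bound} proves \eqref{eq:bound}, and together with \eqref{eq:size} and $\theta>\alpha$ it proves \eqref{eq:regularity}.

  If $\gamma>0$ and $\xi$ is the difference of two distributions that satisfy \eqref{eq:bound} for the same $f$, then $\lambda^{-\gamma}N_1(\xi)$ lies in $L^q_\lambda$ by \eqref{eq:monotone}. This forces $N_1(\xi)=0$, so $\xi=0$ by \eqref{eq:pairing}.\smallskip

  \textit{Step 3:} Let $F=\Pi f-\overline\Pi g$. By linearity $\mathsf{R}F=\cR f-\overline\cR g$. Since
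  \[
    F_{x+h}-F_x=\Pi_{x+h}\big(\Delta_hf-\overline\Delta_hg\big)(x)+\big(\Pi_{x+h}-\overline\Pi_{x+h}\big)\overline\Delta_hg(x),
  \]
  condition \eqref{eq:coherence} holds with
  \[
    w(h)=\|\Pi\|\,\|\Delta_hf-\overline\Delta_hg\|_{p,h}+\|\Pi-\overline\Pi\|\,\|\overline\Delta_hg\|_{p,h}.
  \]
  For $1\le\|h\|_\s<4$ we have $\|\Delta_hf-\overline\Delta_hg\|_{p,h}\lesssim(1+\|\Gamma\|)\|f-g\|_p+\|\Gamma-\overline\Gamma\|\|g\|_p$, and $\overline\Delta_hg$ is bounded as in Step~2. So $M$ is bounded by a multiple of the right-hand side of \eqref{eq:two models}, and \eqref{eq:germ bound} finishes the proof.
\end{proof}

\begin{remark}
  Our conventions on test functions lose nothing. By Lemma~\ref{lem:mollification} and \eqref{eq:regularity}, $N_1(\cR f-P_\mu\cR f)=O(\mu^{r+\alpha})$ as $\mu\to0$. Hence $\langle\cR f,\psi\rangle=\lim_{\mu\to0}\langle\cR f,\rho^\mu_0*\psi\rangle$ for $\psi\in\cC^r_0$, which is the usual extension of the pairing from smooth functions. Also, allowing supports in the closed unit ball replaces $|\xi|_{x,\lambda}$ by a quantity $\lesssim|\xi|_{x,2\lambda}$, and the estimates of Step~1 hold for all $\lambda\le2$.
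\end{remark}

\section{Stochastic integration and the Fubini theorem}\label{sec:integration}

Let $W$ be a Brownian motion on $[0,t_*]$, $t_*<\infty$, on a complete filtered probability space $(\Omega,\mathcal{F},(\mathcal{F}_t),\mathbb{P})$, and let $X$ be a Banach space. An \emph{elementary process} is a finite sum $H=\sum_j\one_{(s_j,t_j]}\one_{E_j}x_j$ with $E_j\in\mathcal{F}_{s_j}$ and $x_j\in X$. Its integral is
\[
  (H\bullet W)_t:=\sum_j\one_{E_j}\,(W_{t\wedge t_j}-W_{t\wedge s_j})\,x_j .
\]
We use the same stochastic integral as \cite{LPT}, that of van Neerven, Veraar and Weis, in its definition by approximation \cite[Theorem~3.6(1)]{NVW}.

\begin{definition}\label{def:integral}
  An adapted $X$-valued process $H$ is \emph{$L^2$-stochastically integrable} if there are elementary processes $H_n$ such that
  \begin{itemize}
    \item[(a)] $\ell(H_n)\to\ell(H)$ in measure on $\Omega\times[0,t_*]$ for every $\ell\in X^*$, and
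    \item[(b)] $(H_n\bullet W)_{t_*}$ converges in $L^2(\Omega;X)$.
  \end{itemize}
  By Doob's inequality, $H_n\bullet W$ then converges in $L^2(\Omega;C([0,t_*];X))$, and $H\bullet W$ denotes the limit. The process $H$ is \emph{locally} $L^2$-stochastically integrable if there are increasing stopping times $\sigma_k$, almost surely equal to $t_*$ for large $k$, such that each $\one_{[0,\sigma_k]}H$ is $L^2$-stochastically integrable. In this case $H\bullet W:=(\one_{[0,\sigma_k]}H)\bullet W$ on $[0,\sigma_k]$.
\end{definition}

Reconstruction is not unique for $\gamma\le0$, so we do not restrict ourselves to the operator built above. By a \emph{reconstruction operator} we mean any linear map $\cR$ from $\cD^\gamma_{p,q}$ to the distributions for which the left-hand side of \eqref{eq:bound} is bounded by a constant times $\tn{f}$. The following result contains \cite[Theorem~3.3]{LPT}, where it is assumed in addition that $\alpha\notin\mathbb{Z}$, that $1<p,q<\infty$ and that every $T_\beta$ is a UMD space.

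\begin{theorem}\label{thm:fubini}
  Let $(\Pi,\Gamma)$ be a model for $(A,T,G)$, and let $\gamma>\alpha=\min A$, $r>|\alpha|$ and $p,q\in[1,\infty]$. Then $\cD^\gamma_{p,q}$ admits a reconstruction operator. Let $\cR$ be any such operator, and let $H$ be a locally $L^2$-stochastically integrable process in $\cD^\gamma_{p,q}$. For every $\psi\in\cC^r_0$, and in particular for every $\psi\in\cB^r$, the process $\langle\cR H,\psi\rangle$ is It\^o integrable and, almost surely,
  \begin{equation}\label{eq:fubini}
    \big\langle\cR\big((H\bullet W)_t\big),\psi\big\rangle=\big(\langle\cR H,\psi\rangle\bullet W\big)_t\qquad\text{for all }t\in[0,t_*].
  \end{equation}
\end{theorem}

\begin{proof}
  \textit{Step 1:} Existence was shown in Theorem~\ref{thm:reconstruction}. Let $\cR$ be any reconstruction operator and put $\ell(f):=\langle\cR f,\psi\rangle$. For $\lambda\in[\frac12,1]$, the estimates \eqref{eq:pairing}, \eqref{eq:monotone} and \eqref{eq:size} give
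  \[
    |\ell(f)|\lesssim_\psi N_\lambda(\cR f)\lesssim N_\lambda(\cR f-\Pi f)+\|\Pi\|\,\|f\|_p .
  \]
  Taking the $L^q$-norm over these $\lambda$ shows that $\ell$ is a bounded linear functional on $\cD^\gamma_{p,q}$.\smallskip

  \textit{Step 2:} Suppose that $H$ is $L^2$-stochastically integrable, with approximations $H_n$ as in Definition~\ref{def:integral}. By linearity,
  \[
    \ell(H_n\bullet W)=\ell(H_n)\bullet W .
  \]
  By Step~1, the left-hand side converges to $\ell(H\bullet W)$ in $L^2(\Omega;C([0,t_*]))$. The scalar It\^o isometry then shows that $\ell(H_n)$ is a Cauchy sequence in $L^2(\Omega\times[0,t_*])$, and its limit is $\ell(H)$ by~(a). Hence $\ell(H)$ is It\^o integrable and the right-hand side converges to $\ell(H)\bullet W$. This is \eqref{eq:fubini}.

  In the local case, apply this to $\one_{[0,\sigma_k]}H$. It follows that, almost surely, $\int_0^{\sigma_k}\ell(H_t)^2\dd t<\infty$ and \eqref{eq:fubini} holds on $[0,\sigma_k]$ for every $k$. Since $\sigma_k=t_*$ for large $k$, the theorem is proved.
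\end{proof}

\begin{remark}
  Step~2 applies to every bounded linear functional on any Banach space. By the Hahn--Banach theorem, it therefore also shows that $H\bullet W$ does not depend on the choices made in Definition~\ref{def:integral}.

  The role of the UMD property in \cite{LPT,NVW} is to characterize the integrable processes. It is not needed once integrability is assumed. Under the hypotheses of \cite{LPT} it does hold, by the argument of their Proposition~3.2: the map that sends $f$ to the pair consisting of $f$ and its weighted increments identifies $\cD^\gamma_{p,q}$ with a closed subspace of the UMD space $L^p(\R^d;T^-_\gamma)\times L^q(B(0,1),\nu;L^p(\R^d;T^-_\gamma))$.
\end{remark}

\end{document}
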